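\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dv}{div}

\begin{document}
\begin{frontmatter}

\title{The Scale-Free Information Flow of Spiral Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\textit{Background}: In one simulation of spiral waves, some Lagrangian coherent structures (LCS) of information flow were seen to survive two rounds of decimation in space and time. It has not been known whether this is general, or what the surviving structures are.\\
\textit{Method}: We analyzed the same transfer entropy, information velocity and renormalization group for an arbitrary deterministic cardiac model recorded with Gaussian noise. We assumed that the electrograms are smooth and that their recent history identifies the state.\\
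\textit{Results}: We derive a closed form for transfer entropy, with an error bound. As the lattice spacing $h$ and sampling interval $\Delta$ decrease, the flow converges to an explicit field that depends on neither scale nor on the noise level. Every nondegenerate repelling or attracting LCS of this field is reproduced at each sufficiently fine scale. At small noise the error is $O(h^2+\Delta)$, and both exponents are sharp. For periodic and quasi-periodic spiral waves with long histories, the flow is the same at every nonresonant sampling rate, however low, and is determined at every spacing by the mean-square slopes of the electrograms.\\
\textit{Conclusions}: Scale invariance of the LCS holds independently of the ionic model. The invariant structures can be calculated without estimating any entropy.
\end{abstract}

\end{frontmatter}

\section{Introduction}
Ablation aimed at rotors has given poor results in atrial fibrillation \cite{gianni,buch}. This has prompted a search for other descriptions of spiral waves. Such a description is useful only if it does not depend on how finely the tissue is sampled.

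Ashikaga and James \cite{aj} built a velocity field from transfer entropy \cite{schreiber} and extracted its Lagrangian coherent structures (LCS) \cite{shadden}. Sohn, Aronis and Ashikaga \cite{saa} applied this construction to one Fenton--Karma simulation \cite{fk} at four spatial and four temporal scales. Some LCS persisted to the third scale on each axis, and they did not follow the rotor trajectories. We know of no proof of this invariance and no formula for the invariant structures. The response of LCS to errors in a given velocity field has been studied \cite{haller,balasuriya}, but decimation changes the transfer entropy from which the velocity is made. The effect of subsampling on directed measures has been calculated for linear stochastic processes \cite{barnett}. For deterministic systems, transfer entropy is degenerate unless it is regularized \cite{surasinghe,bian}.

Our aim was to prove the scale-invariance hypothesis of \cite{saa} for a general cardiac model, to identify the invariant structures, and to determine how fast they are lost. To this end we reduced transfer entropy to an estimation problem that can be solved uniformly over all scales.

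\section{Methods}
All results are analytical, and no simulation was run. Logarithms are natural. The letters $c$ and $C$ denote positive constants that do not depend on the scale or the noise level.

\subsection{Model of spiral waves.}
Let $B(x,t;\theta)$ be the electrogram at position $x\in\mathbb{R}^2$ and time $t$. The parameter $\theta$ labels the ensemble over which probabilities are taken. It is uniform on $M$, a product of $d$ compact intervals or circles, and $\av{\cdot}$ is the average over $\theta$. Two examples are important.
\begin{enumerate}
\item \emph{A single simulation.} Statistics are pooled over a window of time origins, so that $B(x,t;\theta)=B(x,t+\theta)$ and $d=1$. Any model and any number of rotors are allowed, including meander and breakup.
\item \emph{A periodic or quasi-periodic pattern.} Here $B=b(x,\theta+\nu t)$ with $\theta$ on the torus $(\mathbb{R}/2\pi\mathbb{Z})^d$. Rigid rotation and phase-locked rotors have $d=1$, and two-frequency meander has $d=2$.
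\end{enumerate}
We assume that $B$ is smooth. In the first example this places no regularity demand on the ionic currents. An electrode at a positive height above the tissue applies a smooth spatial kernel to the transmembrane potential, and an amplifier with a smooth impulse response does the same in time. Discontinuous gating, as in \cite{fk}, is therefore allowed.

We work in a compact rectangle $D$ over a time interval $[t_0,t_1]$. Hypotheses are imposed on a neighborhood of $D\times[t_0,t_1]$ that contains all sites and times used. Let $L$ be the duration of the history (1 sec in \cite{saa}). We assume that the history is \emph{observable}:
\begin{equation}\label{obs}
\frac1L\int_0^L|B(x,t-s;\theta)-B(x,t-s;\theta')|^2\,ds\ \ge\ 2c^2|\theta-\theta'|^2 ,
\end{equation}
where $|\theta-\theta'|$ is the distance in $M$. For a single simulation, compactness shows that \eqref{obs} holds exactly when, at each site, no segment of length $L$ in the window is constant and no two such segments are identical.

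Each recorded sample is $B$ plus independent Gaussian noise of variance $\sigma^2>0$. Some such regularization is necessary. Without it, the next value of an observable signal is a function of its own past, transfer entropy vanishes, and no velocity is defined. By $\sigma=0$ we always mean the limit $\sigma\downarrow0$.

\subsection{Renormalization group.}
As in \cite{saa}, decimation keeps one site of each $2\times2$ block or every second sample. Spatial scale $i$ has lattice spacing $h=2^{i-1}h_1$, and temporal scale $j$ has sampling interval $\Delta=2^{j-1}\Delta_1$. A history contains $k=L/\Delta$ samples. The sampled form of \eqref{obs} is
\begin{equation}\label{obsd}
\frac1k\sum_{n=0}^{k-1}|B(x,t-n\Delta;\theta)-B(x,t-n\Delta;\theta')|^2\ \ge\ c^2|\theta-\theta'|^2 .
\end{equation}
The $s$-derivative of the integrand in \eqref{obs} is $O(|\theta-\theta'|^2)$, so \eqref{obs} implies \eqref{obsd} for all small $\Delta$.

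\subsection{Lagrangian coherent structures of information flow.}
Let $\mathbf X$ and $\mathbf Y$ be the last $k$ samples at two distinct sites $x$ and $y$, and let $Y_+$ be the sample at $y$ at time $t+\Delta$. With $H$ denoting differential entropy, transfer entropy is
\[
T_{x\to y}=H(Y_+\mid\mathbf Y)-H(Y_+\mid\mathbf X,\mathbf Y).
\]
Following \cite{aj}, the information flow and velocity are
\begin{equation}\label{flow}
\varphi(x,t)=\sum_{e}T_{x\to x+he}\;e,\qquad \upsilon=v_0\,\frac{\varphi}{|\varphi|},
\end{equation}
where $e$ runs over the eight nonzero vectors in $\{-1,0,1\}^2$. The speed $v_0$ is held fixed in physical units.

Before normalizing, we interpolate $\varphi$ linearly in time, and in space by a linear operator $\mathcal I_h$ with smooth output such that, for $m\le4$,
\begin{equation}\label{interp}
\|\mathcal I_hf-f\|_{C^m}\le Ch^{6-m}\|f\|_{C^6},\qquad
\|\mathcal I_hf\|_{C^m}\le Ch^{-m}\max_{\rm sites}|f| .
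\end{equation}
Local quintic interpolants blended by a smooth partition of unity have these properties. Positive factors do not affect $\upsilon$, so we work with
\[
w_{h,\Delta}=\frac{\mathcal I_h\varphi}{6h\Delta}.
\]

Let $F$ be the gradient of the flow map of $\upsilon$ between $t_0$ and $t_1$. The finite-time Lyapunov exponent (FTLE) is $\Lambda=(t_1-t_0)^{-1}\log\|F\|$. Let $\mu$ be the smallest eigenvalue of $\nabla^2\Lambda$ and $\eta$ a corresponding unit eigenvector. A ridge point satisfies
\[
\zeta:=\eta\cdot\nabla\Lambda=0,\qquad \mu<0 .
\]
Ridges of the forward and backward FTLE are the repelling and attracting LCS, respectively.

\subsection{Assessment of scale invariance.}
The criterion in \cite{saa} was a squared FTLE difference below 0.1. Closeness of two functions does not imply closeness of their ridges, so we compare both the values and the ridges.

A point is \emph{regular} if its trajectory stays in the interior of $D$ and meets no zero of the flow during the integration. A ridge arc is \emph{nondegenerate} if it consists of regular points at which the singular values of $F$ are distinct, $\mu$ is simple, and $\nabla\zeta\ne0$. In a steady flow we also count the stable and unstable separatrices of hyperbolic saddles as LCS. Particles of constant speed reach a saddle in finite time, so these are curves across which the flow map can jump.

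\section{Results}
\subsection{Transfer entropy of the renormalization group}
Define the sensitivity vector and its Gram matrix over the history by
\[
g_x(t)=\nabla_\theta B(x,t;\theta),\qquad
S_x=\sum_{n=0}^{k-1}g_x(t-n\Delta)\,g_x(t-n\Delta)^\top .
\]
For a single simulation, $g_x$ is simply the slope $\partial_tB$ of the electrogram.

\begin{theorem}\label{thm:te}
Assume \eqref{obsd}, and with $g=g_y(t+\Delta)$ put
\begin{equation}\label{T0}
T^0_{x\to y}=\frac12\av{\log\frac{1+g^\top S_y^{-1}g}{1+g^\top(S_x+S_y)^{-1}g}} .
\end{equation}
Then for every pair of distinct sites and every $\sigma>0$,
\begin{equation}\label{Terr}
|T_{x\to y}-T^0_{x\to y}|\le\frac Ck\left(\frac{\sigma^2}{k}\right)^{1/3}.
\end{equation}
The constant depends only on $M$, $c$, and bounds on the first two $\theta$-derivatives of $B$.
\end{theorem}

The noise level does not appear in \eqref{T0}. The proof rests on the following lemma. Its limit is the classical asymptotic Bayes risk \cite{ih}, and its proof combines the van Trees argument \cite{gill} with Le Cam's one-step estimator. We give the details because we need a bound that is uniform in the number of samples.

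\begin{lemma}\label{lem:risk}
Let $G:M\to\mathbb{R}^N$ and $f:M\to\mathbb{R}$ have first and second derivatives bounded by $C_0$ in Euclidean norm, and let $|G(\theta)-G(\theta')|\ge c|\theta-\theta'|$. Put $P=G'^\top G'$ and $a=\nabla f^\top P^{-1}\nabla f$. If $U=G(\theta)+\varepsilon Z$ with $Z$ standard Gaussian, then
\[
\left|\varepsilon^{-2}\,\E\Var(f\mid U)-\av a\right|\le C\varepsilon^{2/3},
\]
where $C$ depends only on $M$, $c$ and $C_0$.
\end{lemma}

\begin{proof}
We have $P\succeq c^2$, so $a$ and $P^{-1}\nabla f$ are bounded and have bounded derivatives. The claim is trivial when $\varepsilon$ is bounded below, so let $\varepsilon$ be small.

\emph{Lower bound.} Choose a smooth $\chi:M\to[0,1]$ that vanishes on $\partial M$, equals 1 farther than $\varepsilon$ from $\partial M$, and has $|\nabla\chi|\le C/\varepsilon$. Put
\[
\psi=\chi P^{-1}\nabla f,\qquad \xi=\varepsilon\dv\psi+\psi^\top G'^\top Z .
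\]
If $p$ is the density of $U$ given $\theta$, then $\xi=\varepsilon\dv_\theta(\psi p)/p$. Let $\hat f=\E(f\mid U)$. Integration by parts in $\theta$ gives $\E[(\hat f-f)\xi]=\varepsilon\av{\chi a}$. Also
\[
\E\xi^2=\av{\chi^2a}+\varepsilon^2\av{(\dv\psi)^2}=\av{\chi^2a}+O(\varepsilon).
\]
Expanding $\E[(\hat f-f)/\varepsilon-\xi]^2\ge0$ yields
\[
\varepsilon^{-2}\E(\hat f-f)^2\ge\av{(2\chi-\chi^2)a}-O(\varepsilon)=\av a-O(\varepsilon).
\]

\emph{Upper bound.} It suffices to exhibit one estimator, which may be randomized. Let $r=\varepsilon^{2/3}$, let $Z'$ be an independent copy of $Z$, and set
\[
U_1=U+\varepsilon\sqrt{(1-r)/r}\,Z',\qquad U_2=U-\varepsilon\sqrt{r/(1-r)}\,Z' .
\]
Given $\theta$, these are independent observations of $G(\theta)$, with noise variances $\varepsilon^2/r=r^2$ and $\varepsilon^2/(1-r)$.

Take a grid in $M$ of spacing comparable to $r$. Let $\tilde\theta$ minimize $|U_1-G(\cdot)|$ over the grid, and let $\theta_0$ be the grid point nearest to $\theta$. The event $\tilde\theta=\theta'\ne\theta_0$ requires the component of $U_1-G(\theta_0)$ along $G(\theta')-G(\theta_0)$ to be at least $c|\theta'-\theta_0|/2$. That component is Gaussian with mean $O(r)$ and standard deviation $r$. The probability therefore has a Gaussian tail in $|\theta'-\theta_0|/r$. Summing over the $d$-dimensional grid gives $\E|\tilde\theta-\theta|^4\le Cr^4$.

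Now put
\[
\tilde f=f(\tilde\theta)+\nabla f^\top P^{-1}G'^\top\bigl(U_2-G(\tilde\theta)\bigr),
\]
with derivatives evaluated at $\tilde\theta$. By Taylor's theorem, $\tilde f-f(\theta)$ is the sum of two terms. The first is a function of $(\theta,\tilde\theta)$ of size $O(|\tilde\theta-\theta|^2)$. The second, given $(\theta,\tilde\theta)$, has mean zero and variance $\varepsilon^2a(\tilde\theta)/(1-r)$. Hence
\[
\varepsilon^{-2}\E(\tilde f-f)^2\le\av a+Cr+Cr^4/\varepsilon^2=\av a+O(\varepsilon^{2/3}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:te}]
Let $f(\theta)=B(y,t+\Delta;\theta)$, so that $\nabla f=g$. The noise in $Y_+$ is independent of everything else, so in terms of mutual information
\begin{equation}\label{diff}
T_{x\to y}=I(f;Y_+\mid\mathbf Y)-I(f;Y_+\mid\mathbf X,\mathbf Y).
\end{equation}
Let $\mathbf W$ be either conditioning vector and $\Psi(\theta)$ its noise-free value. Its Gram matrix $S=\Psi'^\top\Psi'$ is $S_y$ or $S_x+S_y$.

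We use the identity of Guo, Shamai and Verd\'u \cite{gsv}: if $V$ has finite variance and $Z$ is an independent standard Gaussian, then $\frac{d}{ds}I(V;\sqrt sV+Z)=\frac12\E\Var(V\mid\sqrt sV+Z)$. Applied conditionally on $\mathbf W$, it gives
\[
I(f;Y_+\mid\mathbf W)=\frac1{2\sigma^2}\int_0^1\E\Var\bigl(f\mid\mathbf W,\sqrt sf+\sigma Z\bigr)\,ds .
\]
Apply Lemma \ref{lem:risk} with $G=k^{-1/2}(\Psi,\sqrt sf)$ and $\varepsilon=\sigma/\sqrt k$. Its hypotheses hold uniformly in $k$ and $s$ by \eqref{obsd}, and $P=(S+s\,gg^\top)/k$. With $\alpha=g^\top S^{-1}g$ we obtain
\[
\frac{\E\Var(f\mid\cdots)}{\sigma^2}
=\av{g^\top(S+s\,gg^\top)^{-1}g}+O\!\left(\frac{\varepsilon^{2/3}}k\right)
=\av{\frac{\alpha}{1+s\alpha}}+O\!\left(\frac{\varepsilon^{2/3}}k\right).
\]
Integration over $s$ gives $I(f;Y_+\mid\mathbf W)=\frac12\av{\log(1+\alpha)}+O(\varepsilon^{2/3}/k)$. Substitute both cases in \eqref{diff}.
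\end{proof}

\subsection{Scale-invariant Lagrangian coherent structures}
Put $J_x=\int_0^Lg_x(t-s)g_x(t-s)^\top ds$. With $g=g_x(t)$ and $J=J_x$, define the \emph{scale-free flow} $w_*$ by its components
\begin{equation}\label{wstar}
w_{*,i}(x,t)=\av{\tfrac12\,g^\top J^{-1}\partial_ig-\tfrac38\,g^\top J^{-1}(\partial_iJ)J^{-1}g},\qquad i=1,2 .
\end{equation}
For a single simulation this becomes
\begin{equation}\label{wone}
w_*=\av{\frac{\nabla q}{4J}-\frac{3q\,\nabla J}{8J^2}},\qquad q=(\partial_tB)^2,\qquad J=\int_{t-L}^tq\,ds .
\end{equation}
Let $\Lambda_*$ be the FTLE of $v_0w_*/|w_*|$, and let $K$ be a compact set of its regular points.

\begin{theorem}\label{thm:main}
Assume \eqref{obs}, fix $L$, and put
\[
\delta=h^2+\Delta+h^{-5}(\sigma^2\Delta)^{1/3}.
\]
For all sufficiently small $\delta$, uniformly in time,
\begin{equation}\label{C4}
\|w_{h,\Delta}-w_*\|_{C^4(D)}\le C\delta .
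\end{equation}
Moreover, the following hold both forward and backward in time.
\begin{enumerate}
\item[(a)] $|\Lambda_{h,\Delta}-\Lambda_*|\le C\delta$ on $K$.
\item[(b)] Each compact nondegenerate ridge arc of $\Lambda_*$ has a fixed tubular neighborhood in which the ridge points of $\Lambda_{h,\Delta}$ form exactly one arc. The two arcs are within $C\delta$ of each other.
\item[(c)] Suppose that ridge points of $\Lambda_{h,\Delta}$ converge, as $\delta\to0$, to a point of $K$ where the singular values of $F_*$ are distinct. Then $\Lambda_*$ satisfies $\zeta=0$ and $\mu\le0$ at that point.
\item[(d)] If the flows are steady, as they are for periodic and quasi-periodic patterns, each hyperbolic saddle of $w_*$ and each compact arc of its separatrices in the interior of $D$ is reproduced to within $C\delta$.
\end{enumerate}
The constants may depend on $K$ and on the arc.
\end{theorem}

Thus, apart from degenerate points, the scale-invariant ridges are exactly the ridges of \eqref{wstar}. At $\sigma=0$, any prescribed tolerance is met on a whole rectangle of scales $h\le h_0$, $\Delta\le\Delta_0$, with no restriction on the number of decimations inside it. At any fixed $\sigma>0$, the same $w_*$ is reached by letting $\Delta\to0$ and then $h\to0$.

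\begin{proof}
\emph{Temporal scale.} Riemann sums give $\Delta S_x=J_x+O(\Delta)$, and $g_y(t+\Delta)=g_y(t)+O(\Delta)$. Both estimates hold with any fixed number of spatial derivatives. By \eqref{obs} and \eqref{obsd}, $J_x$ and $\Delta S_x$ are uniformly positive definite, so their inverses obey the same estimate. Finally, $\Delta^{-1}\log(1+\Delta z)=z+O(\Delta)$, with derivatives, for bounded $z\ge0$. Hence \eqref{T0} gives, in the $C^7$ norm in $(x,y)$,
\begin{equation}\label{rate}
\frac{T^0_{x\to y}}{\Delta}=R(x,y)+O(\Delta),\qquad
R=\tfrac12\av{g_y^\top\bigl[J_y^{-1}-(J_x+J_y)^{-1}\bigr]g_y}.
\end{equation}
At $y=x$ the matrix in brackets is $\frac12J^{-1}$, and its $y_i$-derivative is $-\frac34J^{-1}(\partial_iJ)J^{-1}$. Therefore $\nabla_yR|_{y=x}=w_*$.

\emph{Spatial scale.} For a smooth $Q(x,y)$, pairing $e$ with $-e$ gives
\[
\mathcal D_hQ(x):=\frac1{6h}\sum_eQ(x,x+he)\,e
=\frac1{12}\sum_ee\int_{-1}^1e\cdot\nabla_yQ(x,x+she)\,ds .
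\]
The matrix $\sum_eee^\top$ is six times the identity, and the term linear in $s$ integrates to zero. Consequently
\[
\|\mathcal D_hQ\|_{C^6}\le C\|Q\|_{C^7},\qquad
\bigl\|\mathcal D_hQ-\nabla_yQ|_{y=x}\bigr\|_{C^4}\le Ch^2\|Q\|_{C^7}.
\]
Taking $Q=T^0/\Delta$ and using \eqref{interp} and \eqref{rate}, we find $\mathcal I_h\mathcal D_hQ=w_*+O(h^2+\Delta)$ in $C^4$.

\emph{Noise.} By \eqref{Terr}, replacing $T^0$ with $T$ changes the lattice values of $\varphi/(6h\Delta)$ by at most $Ch^{-1}(\sigma^2\Delta)^{1/3}$. Interpolation costs a further factor $Ch^{-4}$ in $C^4$. Linear interpolation in time adds $O(\Delta)$, because $w_*$ is smooth in $t$. This proves \eqref{C4}.

\emph{Parts (a)--(c).} On a neighborhood of the trajectories from $K$, $|w_*|$ is bounded below. The two normalized velocities therefore differ there by $O(\delta)$ in $C^4$. Gr\"onwall's inequality, applied to the trajectories and then to their variational equations of orders one to four, shows that the flow maps differ by $O(\delta)$ in $C^4$. The function $\log\|F\|$ is locally Lipschitz on invertible matrices, which gives (a).

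Where the singular values are distinct, $\log\|F\|$ is smooth in $F$, so the FTLE fields differ by $O(\delta)$ in $C^3$. Where $\mu$ is also simple, $\eta$ is a smooth function of the Hessian once its sign is fixed, so the functions $\zeta$ differ by $O(\delta)$ in $C^1$. Use coordinates $(s,n)$ along and normal to a nondegenerate arc. Then $\zeta_*(s,0)=0$ and $\partial_n\zeta_*\neq0$. On a thin fixed tube and for small $\delta$, we have $|\partial_n\zeta_{h,\Delta}|\ge c$, $|\zeta_{h,\Delta}(s,0)|\le C\delta$ and $\mu<0$. Each normal segment thus contains exactly one zero, at $|n|\le C\delta/c$. These zeros form an arc by the implicit function theorem, which proves (b). This is the usual continuation argument for ridges; compare \cite{karrasch}.

For (c), gradients and Hessians converge uniformly near the limit point. Pass to a subsequence along which the unit eigenvectors converge, and take limits in $\zeta=0$ and $\mu<0$.

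\emph{Part (d).} Normalization does not change the orbits. Consider the family $w_*+s(w_{h,\Delta}-w_*)/\delta$, $0\le s\le\delta$, whose $s$-derivative is bounded in $C^4$. By the stable manifold theorem with parameters \cite{chow}, a hyperbolic zero and its local stable and unstable manifolds depend differentiably on $s$, with bounded derivative. They therefore move by $O(\delta)$. Gr\"onwall's inequality extends the estimate to compact arcs.
\end{proof}

\subsection{Invariance at coarse scales}
Theorem \ref{thm:main} concerns scales that resolve the electrograms. The next result requires neither $h$ nor $\Delta$ to be small. Put
\[
A(x)=\av{g_xg_x^\top},\qquad
\Theta(x,y)=\tr\bigl[A(x)\,(A(x)+A(y))^{-1}\bigr],
\]
with $g_x$ evaluated at $t+\Delta$. For $d=1$, $A$ is the mean-square slope of the electrogram, up to a constant factor. For a quasi-periodic pattern, call $\Delta$ \emph{nonresonant} if $\Delta\,m\cdot\nu\notin2\pi\mathbb{Z}$ for every nonzero $m\in\mathbb{Z}^d$. If the components of $\nu$ are rationally independent, this excludes only countably many $\Delta$. The property is inherited by $2\Delta$, and hence by every temporal scale.

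\begin{theorem}\label{thm:coarse}
(a) In any ensemble, suppose that $A$ is positive definite and that
\[
(1-\rho)A\preceq S/k\preceq(1+\rho)A
\]
at both $x$ and $y$, for all $\theta$ and some $\rho\le\frac12$. With $\kappa=\av{(g_y^\top A(y)^{-1}g_y)^2}$,
\begin{equation}\label{explicit}
\bigl|2k\,T^0_{x\to y}-\Theta(x,y)\bigr|\le4d\rho+\frac{2\kappa}k .
\end{equation}

(b) Let $B=b(x,\theta+\nu t)$, where no $b(x,\cdot)$ is invariant under a nonzero translation of the torus. For every $h$, every $\sigma$ and every nonresonant $\Delta$, as $k\to\infty$,
\begin{equation}\label{phiinf}
2k\,\varphi(x)\longrightarrow\varphi_h^\infty(x):=\sum_e\Theta(x,x+he)\,e .
\end{equation}
The limit depends on neither $\Delta$ nor $\sigma$. Conclusions (a)--(d) of Theorem \ref{thm:main} hold with $\mathcal I_h\varphi_h^\infty$ in place of $w_*$ and with errors that tend to zero as $k\to\infty$. Finally, in $C^4$,
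\begin{equation}\label{grad}
\frac{\mathcal I_h\varphi^\infty_h}{6h}=-\frac14\nabla\log\det A+O(h^2).
\end{equation}
\end{theorem}

\begin{proof}
(a) Write $\alpha=g^\top S_y^{-1}g$ and $\alpha'=g^\top(S_x+S_y)^{-1}g$, so that $0\le\alpha'\le\alpha$. Integrating $1-s\le(1+s)^{-1}\le1$ from $\alpha'$ to $\alpha$ gives
\[
\av{\alpha-\alpha'}-\tfrac12\av{\alpha^2}\le2T^0\le\av{\alpha-\alpha'}.
\]
Inversion reverses the matrix order. Hence $k\av\alpha$ is within $d\rho/(1-\rho)\le2d\rho$ of $d$. Likewise, $k\av{\alpha'}$ is within $2d\rho$ of $\tr[A(y)(A(x)+A(y))^{-1}]=d-\Theta$. Also $k\av{\alpha^2}/2\le\kappa/(2k(1-\rho)^2)\le2\kappa/k$. Adding these errors proves \eqref{explicit}.

(b) By Weyl's equidistribution theorem, averages along a nonresonant rotation converge to the torus average, uniformly in the starting point and over compact families of continuous functions. Hence $S_x/k\to A(x)$ uniformly. The matrix $A(x)$ is positive definite, since a null vector would generate translations that leave $b(x,\cdot)$ invariant. Thus $\rho\to0$.

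To verify \eqref{obsd}, write $\theta'=\theta+z$. The left side converges, together with two $z$-derivatives, to
\[
\Gamma(x,z)=\av{|b(x,\theta+z)-b(x,\theta)|^2}.
\]
Both functions vanish to second order at $z=0$, so they differ by $o(1)|z|^2$. Since $\Gamma>0$ for $z\ne0$ and its Hessian at $z=0$ is $2A$, compactness gives $\Gamma\ge2c^2|z|^2$. So \eqref{obsd} holds for large $k$, with $c$ independent of $k$.

Now \eqref{Terr} and \eqref{explicit} give \eqref{phiinf}. At fixed $h$ this implies $C^4$ convergence of the interpolated flows. The proof of Theorem \ref{thm:main}(a)--(d) used only such convergence to a smooth field, so it applies unchanged. Lastly,
\[
\partial_{y_i}\Theta|_{y=x}=-\tfrac14\tr(A^{-1}\partial_iA)=-\tfrac14\partial_i\log\det A,
\]
and \eqref{grad} follows from the estimates on $\mathcal D_h$ and $\mathcal I_h$.
\end{proof}

Theorem \ref{thm:coarse}(b) allows sampling below the Nyquist rate, and even less than once per rotation. It also shows which barriers survive coarse spatial decimation.

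\begin{corollary}\label{cor}
In Theorem \ref{thm:coarse}(b) let $d=1$. Suppose that $A$ has a crest along $x_1=\gamma(x_2)$ with $|\gamma'|\le\beta$, and that along each row $A$ decreases strictly away from the crest out to distance $\ell$. Then, for every $h$, the first component of $\varphi^\infty_h$ points away from the crest at each site with
\[
(1+\beta)h\le|x_1-\gamma(x_2)|\le\ell-(1+\beta)h .
\]
For a valley of $A$, it points toward the valley.
\end{corollary}

\begin{proof}
With $A_j^\pm=A(x_1\pm h,x_2+jh)$, the first component of \eqref{phiinf} is
\begin{equation}\label{sign}
\sum_{j=-1}^1\frac{A(x)\,(A_j^--A_j^+)}{(A(x)+A_j^-)(A(x)+A_j^+)} .
\end{equation}
At the stated sites, all six neighbors lie on the same monotone flank. The three terms therefore have the asserted sign.
\end{proof}

\subsection{Loss of scale invariance}
The restriction to $h$ smaller than the width of a structure cannot be removed. For $A=2+\cos(\pi x_1/\ell)$, the second component of $\varphi_h^\infty$ vanishes, and \eqref{sign} has the sign of $\sin(\pi x_1/\ell)\sin(\pi h/\ell)$. The lattice velocity is the same for all $h<\ell$. The flow vanishes at $h=\ell$. For $\ell<h<2\ell$ it is reversed, so that crests attract and valleys repel.

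The rates in Theorem \ref{thm:main} are also optimal.

\begin{proposition}\label{prop}
There is a smooth, observable periodic signal for which, at $\sigma=0$, the repelling separatrix of $w_*$ is the line $x_1=0$, while the saddle of $w_{h,\Delta}$ lies at
\[
x_1=h^2+\frac{9\Delta}{4L}+O\bigl((h^2+\Delta)^2\bigr).
\]
Hence neither exponent in $h^2+\Delta$ can be increased in \eqref{C4} or in Theorem \ref{thm:main}(d).
\end{proposition}

\begin{proof}
On $|x_1|,|x_2|\le\frac14$, let $\log A=x_1^3-\frac12x_1^2+\frac12x_2^2$ and $u=\frac\pi8+x_1$. For any smooth activation time $\tau(x)$, put
\[
B=\sqrt{2A}\,\bigl(\cos u\,\sin\vartheta+\tfrac12\sin u\,\sin2\vartheta\bigr),\qquad
\vartheta=\theta+\frac{2\pi(t-\tau(x))}L .
\]
The first harmonic never vanishes, so \eqref{obs} holds. Direct averaging gives $\av{g^2}=A$ and $\kappa=\av{g^4}/A^2=\frac32+\frac34\sin^22u$, so that $\partial_1\kappa(0)=\frac32$. Since $g^2$ has degree four in $\vartheta$, we have $J=LA$, and $S=kA$ for $k\ge5$. Therefore
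\[
8L\,w_*=-\nabla\log A=(x_1-3x_1^2,\,-x_2),
\]
which has a saddle at the origin with stable separatrix $x_1=0$.

With $\lambda=A(y)/(A(x)+A(y))$, expansion of \eqref{T0} gives, with derivatives,
\[
2kT^0_{x\to y}=1-\lambda-\frac{\kappa(y)(1-\lambda^2)}{2k}+O(k^{-2}).
\]
At $x=0$ we have $\lambda=\frac12+\frac14\log A(y)+O(|y|^6)$. Apply $\mathcal D_h$, using $\sum_ee_1^3\,e=(6,0)$, and note that the interpolation error is $O(h^6)$. This gives
\[
8L\,w_{h,\Delta}(0)=-\Bigl(h^2+\frac9{4k},\,0\Bigr)+O\bigl((h^2+\Delta)^2\bigr).
\]
By \eqref{C4}, the Jacobian of $8Lw_{h,\Delta}$ at the origin is $\mathrm{diag}(1,-1)+O(h^2+\Delta)$. The implicit function theorem and $1/k=\Delta/L$ locate the zero as stated.
\end{proof}

\section{Discussion}
\subsection{Main findings}
We obtained three results. First, transfer entropy between observable electrograms is given by \eqref{T0}, up to an error that vanishes for small noise or many samples. Second, the invariance observed in \cite{saa} holds for every smooth, observable ensemble and for both types of LCS, and the invariant structures are those of \eqref{wstar}. Third, for periodic and quasi-periodic patterns with long histories, invariance extends to all nonresonant temporal scales, and a barrier persists spatially until the lattice spacing is comparable to its width.

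At small noise, each spatial decimation multiplies the leading spatial error by four, and each temporal decimation multiplies the leading temporal error by two. This is consistent with the abrupt spatial loss and gradual temporal loss reported in \cite{saa}.

\subsection{Lagrangian coherent structures of the cardiac system}
The formulas suggest why the invariant structures need not follow the rotors. With a long history, information flows down the landscape $\log\det A$. This landscape is unchanged if the signal at each site is delayed by an arbitrary amount, so it contains no activation times. A site with steep deflections determines the common phase accurately, and thereby helps to predict a neighbor with shallow ones. A related dependence of Granger causality on signal-to-noise ratio is well known \cite{bastos}. Equation \eqref{T0} shows that for spiral waves it remains as the noise tends to zero.

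Propagation does enter when the history is finite. For a periodic wave $B=b(t+\theta-\tau(x))$ we have $\nabla=-\nabla\tau\,\partial_t$, and one integration by parts in \eqref{wone} gives
\[
w_*=\tfrac18\av{q\,\partial_tJ/J^2}\,\nabla\tau .
\]
This is $O(L^{-2})$, whereas the landscape term is $-(8L)^{-1}\nabla\log A$. Equation \eqref{wone} contains both effects.

\subsection{Clinical implications}
The scale-free flow requires only squared slopes, running integrals and spatial gradients of the electrograms. It avoids entropy estimation in a space of $2k+1$ dimensions.

Scale invariance alone does not make a structure a property of the tissue. Consider a rigid rotor at the origin of an isotropic medium. Turning all bipoles through an angle rotates the field $b$ through that angle and shifts $\theta$. The shift disappears in the average \eqref{wstar}, so the whole pattern of invariant LCS turns with the bipoles. A candidate ablation target should therefore be tested against electrode orientation as well as against scale.

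\subsection{Limitations}
We analyzed transfer entropy itself, under independent Gaussian recording noise of equal variance. We did not analyze the finite-sample estimator used in \cite{saa}, or noise within the dynamics. The constants in Theorem \ref{thm:main} were not evaluated for that simulation, so we do not predict the particular scale at which its LCS were lost. The noise term in $\delta$ is not claimed to be optimal. Degenerate ridges are not covered, nor are particles that reach a zero of a time-dependent flow. Theorem \ref{thm:coarse}(b) lets the history grow, and its accuracy for a 1 sec history must be judged from \eqref{Terr} and \eqref{explicit}.

\section{Conclusions}
For smooth, observable electrograms from any deterministic cardiac model, information flow has an explicit scale-free limit. Its nondegenerate repelling and attracting LCS are preserved at all sufficiently fine scales, with optimal error $O(h^2+\Delta)$ at small noise. For periodic and quasi-periodic spiral waves observed over long histories, they are determined by the mean-square slopes of the electrograms and do not depend on the nonresonant sampling rate.

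\end{document}
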